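\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatemain}{Theorem~\ref{main}}
\newtheorem*{restateuniversal}{Theorem~\ref{universal}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\PSPACE}{\textnormal{\textsf{PSPACE}}}
\newcommand{\series}[1]{\llbracket #1 \rrbracket}
\newcommand{\rep}[1]{\langle #1 \rangle}

\begin{document}

\title[The Skolem problem for algebraic power series]{The complexity of the Skolem problem for algebraic power series in positive characteristic}
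\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adamczewski and Bell showed that one can decide whether an algebraic power series in positive characteristic has a coefficient equal to $0$.
We determine the complexity of this version of the Skolem problem.
Over $\F_p(t)$ it is \PSPACE-complete, and for odd $p$ this is already true of quadratic series.
It is also \PSPACE-complete over the family of finite fields of characteristic $p$, whereas over any one finite field it can be solved in polynomial time.
We obtain the lower bounds by simulating automata in the coefficients of a square root or cube root of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

The Skolem--Mahler--Lech theorem states that, if $F = \sum_{n \geq 0} a(n) x^n$ is a rational power series over a field of characteristic $0$, then its \emph{zero set}
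\[
	\zeros(F) := \{n \geq 0 : a(n) = 0\}
\]
is the union of a finite set and finitely many arithmetic progressions.
The \emph{Skolem problem} is to decide, given $F$, whether $\zeros(F)$ is nonempty.
In characteristic $p$ there are more zero sets; Lech~\cite{Lech} observed that $(1 + t)^n - 1 - t^n \in \F_p(t)$ vanishes exactly when $n$ is a power of $p$.
Derksen~\cite{Derksen} described the zero sets of rational series in characteristic $p$ and showed how to compute them.
Adamczewski and Bell~\cite{Adamczewski--Bell} then proved that the zero set of every algebraic series in characteristic $p$ is effectively $p$-automatic.
In particular, one can decide whether it is empty and whether it is finite.
Their theorem leaves open how hard these two problems are.

In this paper, we show that both problems are \PSPACE-complete.
Throughout, the prime $p$ is fixed, and implied constants may depend on it.
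Polynomials are written densely, that is, as arrays of all their coefficients.
Series are specified as follows.

\begin{definition*}
Let $\F$ be a finite field of characteristic $p$, and let $F = \sum_{n \geq 0} a(n) x^n \in \F(t)\series{x}$.
A \emph{description} of $F$ consists of a polynomial $P \in \F[t, x, y]$ such that
\[
	P(t, x, F) = 0 \quad \text{and} \quad \tfrac{\partial P}{\partial y}(t, x, F) \neq 0,
\]
along with the coefficients $a(0), \dots, a(2 \rho)$, where $\rho$ is the order in $x$ of the series $\frac{\partial P}{\partial y}(t, x, F)$.
Its \emph{degree} is $\deg_y P$, and its \emph{height} is $\max(\deg_t P, \deg_x P)$.
For series in $\F\series{x}$, we require that $P$ does not involve $t$.
\end{definition*}

A description determines $F$, by Hensel's lemma.
Every algebraic series has one, since $\F(t)(\!(x)\!)$ is a separable extension of $\F(t, x)$.
Our main result is the following.

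\begin{theorem}\label{main}
Given a description of a series $F \in \F_p(t)\series{x}$, it is \PSPACE-complete to decide whether $\zeros(F)$ is nonempty, and it is \PSPACE-complete to decide whether $\zeros(F)$ is finite.
Both problems remain \PSPACE-complete for descriptions of degree $2$ if $p$ is odd, and for descriptions of degree $3$ if $p = 2$.
\end{theorem}

For series with coefficients in a finite field, the answer depends on whether the field is allowed to vary.

\begin{theorem}\label{finite fields}
Consider the problem of deciding whether $\zeros(F)$ is nonempty, given a description of $F \in \F\series{x}$.
\begin{enumerate}
\item\label{fixed field}
For each fixed finite field $\F$, it can be solved in polynomial time.
\item\label{varying field}
If $\F$ is part of the input, specified by an irreducible polynomial over $\F_p$, then it is \PSPACE-complete.
\end{enumerate}
\end{theorem}

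Most of the work is in the lower bounds.
Many problems about automata are known to be \PSPACE-hard, and Christol's theorem~\cite{Christol} turns an automaton into an algebraic series.
However, this does not give a polynomial-time reduction, because the degree of the series can be exponential in the number of states~\cite[Section~2]{Bridy}.
We show that if one asks only for the right zero set, and allows the digits to be spread apart, then bounded degree and polynomial height suffice.
To state this, we need some notation.

\begin{notation*}
If $p$ is odd, let $q = p$ and $\ell = 2$.
If $p = 2$, let $q = 4$ and $\ell = 3$.

A \emph{system} with $N$ states consists of the set $J = \{0, \dots, N - 1\}$, an additional \emph{final state} $f$, a partial function $(j, a) \mapsto j \cdot a$ from $J \times \{0, 1\}$ to $J \cup \{f\}$, and a nonempty set $I \subseteq J$ of initial states.
For $j \in J \cup \{f\}$, let $L_j \subseteq \{0, 1\}^*$ be the set of words that lead from $j$ to $f$.
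No transition leaves $f$, so $L_f$ contains only the empty word $\varepsilon$.
The \emph{language} of the system is $L = \bigcap_{j \in I} L_j$.

Let $g = 4 \lceil \log_2 N \rceil + 12$.
We encode binary words as integers by
\[
	\nu(\varepsilon) = 1, \qquad \nu(a w) = 1 + q^{g + 2 a} \nu(w) \quad \text{for $a \in \{0, 1\}$}.
\]
The nonzero base-$q$ digits of $\nu(w)$ are all $1$, and the distances between them spell out $w$.
In particular, $\nu$ is injective.
\end{notation*}

\begin{theorem}\label{universal}
Given a system with $N$ states and language $L$, one can compute, in time polynomial in $N$, a description of degree $\ell$ of a series $F \in \F_p[t]\series{x}$ such that $\zeros(F) = \nu(L)$.
This description has $\rho = 0$.
\end{theorem}

The series in Theorem~\ref{universal} has the form $A + B D^{-1/\ell}$, where $A$ is rational and $B$ and $D$ are polynomials.
The construction has two parts.
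First, each transition of the system becomes a monomial of $D$.
When we compute a coefficient of $D^{-1/\ell}$ digit by digit, every monomial is tried at every step, so we must eliminate the transitions that do not apply to the current state.
We arrange for each of them to produce the digit $q - 1$, which forces its contribution to be $0$.
This uses $\ell \geq 2$, and it is the reason that we need algebraic series rather than rational series.

Second, we must exclude integers that do not encode a word.
We have little control over the corresponding coefficients, so this is more delicate.
We add monomials to $D$ that contribute nothing as long as the digits are correctly spaced, and we mark them with distinct powers of $t$ so that they cannot cancel each other when the spacing goes wrong.

The upper bounds rest on known ideas.
Representing the states of an automaton by numerators of rational functions, on which Cartier operators act, goes back to Denef and Lipshitz~\cite{Denef--Lipshitz}.
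Rowland, Stipulanti, and Yassawi~\cite{Rowland--Stipulanti--Yassawi} use this representation to recover Bridy's bound~\cite{Bridy} on the number of states.
The form that we need, Proposition~\ref{invariant space}, is essentially due to Bostan, Caruso, Christol, and Dumas~\cite{Bostan--Caruso--Christol--Dumas} in one variable and to Adamczewski, Bostan, and Caruso~\cite{Adamczewski--Bostan--Caruso} in several.
Splitting one equation into several, by means of a basis of the coefficient field over its subfield of $p$th powers, is the method of~\cite{Derksen, Adamczewski--Bell}; we use it for the lower bounds as well.
The closest earlier lower bound that we know of is the \textsf{NP}-hardness of the Skolem problem for rational series over $\Z$, due to Blondel and Portier~\cite{Blondel--Portier}.
Our results do not address characteristic $0$.

In Section~\ref{section: upper bounds}, we prove the upper bounds.
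In Section~\ref{section: root}, we establish four properties of the coefficients of $D^{-1/\ell}$.
In Section~\ref{section: simulation}, we construct $D$ and show in Proposition~\ref{step} that it simulates the system.
We prove Theorem~\ref{universal} in Section~\ref{section: zero set}.
In Section~\ref{section: hardness}, we deduce Theorems~\ref{main} and \ref{finite fields}, along with consequences for the size of finite zero sets and for rational series in two variables.
Section~\ref{section: questions} contains two questions that our method does not answer.

\section{An automaton whose states are subspaces}\label{section: upper bounds}

In this section, we construct an automaton for $\zeros(F)$ whose states can be stored in polynomial space.
It reads base-$p$ digits, least significant first.

\begin{notation*}
Fix a description of $F \in \F(t)\series{x}$ with polynomial $P$, degree $d$, and height $h$.
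Let $V$ be the $\F$-vector space of polynomials $S \in \F[t, x, y]$ such that $\deg_t S \leq h$, $\deg_x S \leq h$, and $\deg_y S \leq d$.
Its dimension is $M := (h + 1)^2 (d + 1)$.
For $S \in V$, let
\[
	\rep{S} := \frac{S(t, x, F)}{\frac{\partial P}{\partial y}(t, x, F)} \in \F(t)(\!(x)\!).
\]
Then $F = \rep{S_0}$, where $S_0 := y \frac{\partial P}{\partial y} \in V$.
Since $\F$ is perfect, there are unique polynomials $S_{u, r, j}$ such that
\begin{equation}\label{decomposition}
	S P^{p - 1} = \sum_{0 \leq u, r, j < p} t^u x^r y^j S_{u, r, j}^p.
\end{equation}
Define $\lambda_{u, r}(S) := S_{u, r, p - 1}$.
This map is additive, and $\lambda_{u, r}(c^p S) = c \, \lambda_{u, r}(S)$ for $c \in \F$.
\end{notation*}

We include the short proof of the following result of~\cite{Bostan--Caruso--Christol--Dumas, Adamczewski--Bostan--Caruso}, adapted to our setting.
We write $[x^n] H$ for the coefficient of $x^n$ in $H$.

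\begin{proposition}\label{invariant space}
We have $\lambda_{u, r}(V) \subseteq V$.
For all $S \in V$, $n \in \Z$, and $0 \leq r < p$,
\[
	[x^{p n + r}] \rep{S} = \sum_{u = 0}^{p - 1} t^u \big([x^n] \rep{\lambda_{u, r}(S)}\big)^p.
\]
\end{proposition}

\begin{proof}
The degrees of $S P^{p - 1}$ in $t, x, y$ are at most $p h, p h, p d$, so each $S_{u, r, j}$ belongs to $V$.
Dividing Equation~\eqref{decomposition} by $P^p$ gives
\[
	\frac{S}{P} = \sum_{u, r, j} t^u x^r y^j \left(\frac{S_{u, r, j}}{P}\right)^p.
\]
Substitute $y = F + T$, and expand both sides as Laurent series in $T$.
Since $F$ is a simple root of $P$, the polar part of $S / P$ is $\rep{S} T^{-1}$.
Similarly, $(S_{u, r, j} / P)^p$ has polar part $\rep{S_{u, r, j}}^p T^{-p}$.
The coefficient of $T^{p - 1}$ in $(F + T)^j$ is $1$ if $j = p - 1$ and is $0$ if $j < p - 1$.
Comparing coefficients of $T^{-1}$, we obtain $\rep{S} = \sum_{u, r} t^u x^r \rep{\lambda_{u, r}(S)}^p$.
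Now extract the coefficient of $x^{p n + r}$.
\end{proof}

For a subspace $U \subseteq V$, let $\delta_r(U) := \sum_u \lambda_{u, r}(U)$; this is again a subspace.
Let $\zeros(U)$ be the set of $n \geq 0$ such that $[x^n] \rep{S} = 0$ for all $S \in U$.
Since $1, t, \dots, t^{p - 1}$ are linearly independent over $\F(t)^p$, Proposition~\ref{invariant space} implies
\[
	p n + r \in \zeros(U) \iff n \in \zeros(\delta_r(U)).
\]
Therefore $\zeros(F)$ is recognized by the automaton whose states are the subspaces of $V$, whose initial state is $\F S_0$, whose transitions are the maps $\delta_r$, and whose accepting states are the subspaces on which $S \mapsto [x^0] \rep{S}$ vanishes.
It has at most $|\F|^{M^2}$ states.

\begin{corollary}\label{membership}
Given $\F$ and a description of $F \in \F(t)\series{x}$, one can decide in polynomial space whether $\zeros(F)$ is nonempty and whether it is finite.
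If it is finite, then each of its elements has at most $|\F|^{M^2}$ digits in base $p$.
\end{corollary}

\begin{proof}
We store a state as a list of at most $M$ basis vectors, and each transition takes polynomial time.
The coefficient $[x^0] \rep{S}$ depends only on $S$ and $a(0), \dots, a(2 \rho)$, and it can be computed in polynomial time by dividing truncated series.
To verify that $\zeros(F)$ is nonempty, guess the digits of an element one at a time.

The set $\zeros(F)$ is infinite if and only if some reachable state lies on a cycle and leads to an accepting state by a word whose last digit is nonzero.
This can be verified by guessing the state and the three paths.
By Savitch's theorem~\cite{Savitch}, nondeterministic and deterministic polynomial space coincide, so both problems are in \PSPACE.
Finally, if an element of $\zeros(F)$ has more digits than the automaton has states, then a state repeats before its last digit is read, so $\zeros(F)$ is infinite.
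\end{proof}

Over a fixed finite field we can do better, using the linear algebra that underlies Sch\"utzenberger's test for equality of weighted automata~\cite{Schutzenberger}.

\begin{proof}[Proof of Part~\ref{fixed field} of Theorem~\ref{finite fields}]
Here $t$ does not occur, so we replace $V$ with $V \cap \F[x, y]$ and need only the maps $\lambda_{0, r}$.
Let $\varphi(S) = 1 - ([x^0] \rep{S})^{|\F| - 1}$.
By Proposition~\ref{invariant space}, the set $\zeros(F)$ is nonempty if and only if $\varphi \circ \lambda_{0, r_k} \circ \dots \circ \lambda_{0, r_1}$ is nonzero at $S_0$ for some $k \geq 0$ and some digits $r_1, \dots, r_k$.

Consider the polynomials over $\F$ of degree at most $|\F| - 1$ in the coordinates of $S$ with respect to an $\F_p$-basis of $V$.
They form a vector space whose dimension is polynomial in $M$, since $\F$ is fixed.
This space contains $\varphi$, and composition with each $\F_p$-linear map $\lambda_{0, r}$ is a linear operator on it.
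The smallest subspace that contains $\varphi$ and is invariant under these $p$ operators can be computed in polynomial time.
It remains to evaluate a basis of this subspace at $S_0$.
\end{proof}

\section{Coefficients of a root of a polynomial}\label{section: root}

We now turn to the lower bounds.
From here on, digits are in base $q$.
For $m \in \Z$ and $i \geq 0$, \emph{digit $i$} of $m$ is $\lfloor m / q^i \rfloor \bmod q$.
It depends only on $m$ modulo $q^{i + 1}$.

\begin{notation*}
Let $\gamma = (q - 1)/\ell$.
We have $1 \leq \gamma < p$ and $\gamma < q - 1$.
Let $s \geq 1$ and $Q = q^s$.
Let
\[
	E = \sum_i c_i x^{e_i}
\]
be a finite sum, where $c_i \in \F_p[t]$ and each $e_i$ is a positive integer such that $e_i \equiv 1 \bmod Q$.
The exponents need not be distinct.
Define
\[
	D := 1 + \gamma^{-1} E
	\qquad \text{and} \qquad
	G = \sum_{m \geq 0} G_m x^m := \prod_{k \geq 0} D^{\gamma q^k} \in \F_p[t]\series{x},
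\]
and set $G_m = 0$ for $m < 0$.
\end{notation*}

We have $G = D^\gamma G^q$, so $(G^\ell D)^\gamma = 1$.
Since $p \nmid \gamma$ and $G_0 = 1$, it follows that $G^\ell D = 1$.
That is, $G = D^{-1/\ell}$.

\begin{example}
Let $p = 3$ and $E = t x$.
Then $G = (1 + t x)^{-1/2} = \prod_{k \geq 0} (1 + (t x)^{3^k})$.
Therefore $G_m = t^m$ if all digits of $m$ are $0$ or $1$, and $G_m = 0$ otherwise.
\end{example}

The next lemma shows that some of this behavior persists when we add terms to $E$.
We say that $m \geq 0$ has \emph{small digits} if all its digits are at most $\gamma$.
We say that $m \in \Z$ is \emph{blocked} if $m = q^v m'$ for some $v \geq 0$ and some integer $m'$ such that one of the digits $0, \dots, s - 1$ of $m'$ is equal to $q - 1$.

\begin{lemma}\label{rules}
Let $m \in \Z$.
\begin{enumerate}
\item\label{Frobenius}
We have $G_{q m} = G_m^q$.
\item\label{digit one}
If $m \equiv 1 \bmod q$, then $G_m = \sum_i c_i G_{m - e_i}$.
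\item\label{blocked}
If $m$ is blocked, then $G_m = 0$.
\item\label{top coefficient}
Suppose that one term of $E$ is $t x$, that all other terms satisfy $\deg c_i < e_i$, and that $m \geq 0$.
Then the coefficient of $t^m$ in $G_m$ is nonzero if and only if $m$ has small digits.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
	G = D^\gamma G^q = \sum_{r = 0}^\gamma \binom{\gamma}{r} \gamma^{-r} E^r G^q.
\]
Every exponent of $x$ in $E^r G^q$ is congruent to $r$ modulo $q$.
Therefore the part of $G$ with exponents divisible by $q$ is $G^q$, which gives Part~\ref{Frobenius}.
The part with exponents congruent to $1$ is $E G^q$.
If $m \equiv 1 \bmod q$, then $q$ divides $m - e_i$, so $[x^{m - e_i}] G^q = G_{m - e_i}$.
This gives Part~\ref{digit one}.

Next, write $G = G^Q \prod_{k < s} D^{\gamma q^k}$.
Since $e_i \equiv 1 \bmod Q$, every exponent of $x$ in $D^{\gamma q^k}$ is congruent modulo $Q$ to $r q^k$ for some $0 \leq r \leq \gamma$.
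Hence $G_{m'} \neq 0$ implies that digits $0, \dots, s - 1$ of $m'$ are at most $\gamma$.
Part~\ref{blocked} follows from this and Part~\ref{Frobenius}.

Under the hypothesis of Part~\ref{top coefficient}, every monomial $t^a x^b$ in $D$ satisfies $a \leq b$, with equality only in $1 + \gamma^{-1} t x$.
The monomials of $G$ with equal degrees in $t$ and $x$ therefore sum to $\prod_{k \geq 0} (1 + \gamma^{-1} (t x)^{q^k})^\gamma$.
If $m$ has digits $m_0, m_1, \dots$, then the coefficient of $(t x)^m$ in this product is $\prod_k \binom{\gamma}{m_k} \gamma^{-m_k}$.
Since $\gamma < p$, this is nonzero exactly when $m_k \leq \gamma$ for all $k$.
\end{proof}

\section{The polynomial associated with a system}\label{section: simulation}

In this section, we choose $E$ so that the recurrence in Lemma~\ref{rules} follows the transitions of a given system.
The main result is Proposition~\ref{step}.

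\begin{notation*}
Fix a system with $N$ states.
Let $b = \lceil \log_2 N \rceil$, $s = 2 b + 6$, and $Q = q^s$, so that $g = 2 s$ and $q^g = Q^2$.
If $j \in J$ has binary digits $\beta_0, \dots, \beta_{b - 1}$, define its \emph{key} by
\[
	\kappa_j := q^2 + (q - 1) q^5 + (q - 1) \sum_{k = 0}^{b - 1} \beta_k q^{6 + 2 k}.
\]
Note that $0 < \kappa_j < Q$.
Let $z(j) = Q \kappa_j$ for $j \in J$, and let $z(f) = 1$.

Let $E$ be the sum of the following terms.
\begin{itemize}
\item
The term $t x$.
\item
For each pair $(j, a)$ such that $j \cdot a$ is defined, the \emph{transition term} $x^e$, where
\[
	e = 1 - z(j) + q^{g + 2 a} z(j \cdot a).
\]
\item
The \emph{guard terms} $t^w x^e$, one for each of the exponents
\begin{align}
	e &= 1 + q^{g + u}, && \text{$1 \leq u \leq s + 4$ and $u \neq 2$}, \label{first guards} \\
	e &= 1 + q^{g + 2 a} (1 + q^v), && \text{$a \in \{0, 1\}$ and $0 \leq v < g$}. \label{second guards}
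\end{align}
There are $5 s + 3$ guard terms, and we assign them the distinct values $w = 2, 3, \dots, 5 s + 4$ in any order.
\end{itemize}
Define $D$ and $G$ from $E$ as in Section~\ref{section: root}.
\end{notation*}

The exponent of a transition term leaving $j$ is congruent to $1 - Q \kappa_j$ modulo $Q^2$, and all other exponents are congruent to $1$ modulo $Q^2$.
Transition terms satisfy $e \geq 2$, since $z(j) < Q^2$.
Guard terms satisfy $w < Q^2 < e$.
Therefore all four parts of Lemma~\ref{rules} apply.
Moreover, $\deg_x D \leq q^{4 s + 2}$, which is polynomial in $N$.

\begin{example}\label{running example}
Let $p = 3$.
Consider the system with $J = \{0, 1\}$ and $I = \{0\}$ in which the letter $0$ exchanges the two states and the letter $1$ leads from state $0$ to $f$.
Its language is $\{0^m 1 : \text{$m$ is even}\}$.
We have $s = 8$, $g = 16$, $\kappa_0 = 495$, and $\kappa_1 = 1953$.
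The three transition terms have exponents
\[
	1 - 495 \cdot 3^8 + 1953 \cdot 3^{24}, \quad
	1 - 1953 \cdot 3^8 + 495 \cdot 3^{24}, \quad
	1 - 495 \cdot 3^8 + 3^{18}.
\]
\end{example}

We think of the index $n - z(j)$ as the system in state $j$ with the digits of $n$ still to be read.
The following lemma shows that the key selects the terms of $E$ that can contribute.

\begin{lemma}\label{selection}
Let $n \equiv 1 \bmod Q^2$.
\begin{enumerate}
\item\label{no key}
We have $G_n = t G_{n - 1} + \sum t^w G_{n - e}$, where the sum is over the guard terms $t^w x^e$.
\item\label{right key}
For $j \in J$, we have
\[
	G_{n - z(j)} = \sum_a G_{n - 1 - q^{g + 2 a} z(j \cdot a)},
\]
where the sum is over the letters $a$ such that $j \cdot a$ is defined.
\item\label{wrong key}
If $\zeta \in \{1, q, q^2, q^3, q^4\}$, or if $\zeta \in \{q^{-2} \kappa_j, q^2 \kappa_j\}$ for some $j \in J$, then $G_{n - Q \zeta} = 0$.
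\end{enumerate}
\end{lemma}

\begin{proof}
In each part, we apply Part~\ref{digit one} of Lemma~\ref{rules} to $m = n - Q \zeta$, where $\zeta = 0$ in Part~\ref{no key} and $\zeta = \kappa_j$ in Part~\ref{right key}.
Each exponent $e$ in $E$ is congruent to $1 - Q \kappa$ modulo $Q^2$, where $\kappa$ is $0$ or a key.
Then $m - e \equiv Q (\kappa - \zeta) \bmod Q^2$.
The terms with $\kappa = \zeta$ are the terms in the statement.
It suffices to show that if $\kappa \neq \zeta$ then one of the digits $0, \dots, s - 1$ of $\kappa - \zeta$ is $q - 1$, since this implies that $m - e$ is blocked.

First suppose $\kappa = 0$.
Each nonzero $\zeta$ under consideration satisfies $\zeta \equiv q^u \bmod q^{u + 1}$ for some $u \leq 4$, so digit $u$ of $-\zeta$ is $q - 1$.

Now suppose that $\kappa$ is a key, so that $\kappa \equiv q^2 + (q - 1) q^5 \bmod q^6$.
If $\zeta \in \{0, q^2\}$, then digit $5$ of $\kappa - \zeta$ is $q - 1$.
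If $\zeta$ is a different key, let $k$ be the first position where the binary digits of the two states differ, and let $u = 6 + 2 k \leq s - 2$.
Then $\kappa - \zeta \equiv \pm (q - 1) q^u \bmod q^{u + 2}$, so digit $u$ or digit $u + 1$ is $q - 1$, according to the sign.
Every remaining $\zeta$ satisfies $\zeta \equiv q^u \bmod q^{u + 1}$ for some $u \in \{0, 1, 3, 4\}$.
Digit $u$ of $\kappa$ is $0$, so digit $u$ of $\kappa - \zeta$ is $q - 1$.
\end{proof}

Next we show that, when the low digits of $n$ encode a letter, the guard terms contribute nothing and only the transition for that letter survives.

\begin{proposition}\label{step}
Let $a \in \{0, 1\}$, let $n' \geq 1$ satisfy $n' \equiv 1 \bmod Q^2$, and let $n = 1 + q^{g + 2 a} n'$.
Then
\[
	G_n = t \, (G_{n'})^{q^{g + 2 a}},
\]
and for each $j \in J$ we have
\[
	G_{n - z(j)} =
	\begin{cases}
		(G_{n' - z(j \cdot a)})^{q^{g + 2 a}} & \text{if $j \cdot a$ is defined} \\
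		0 & \text{otherwise}.
	\end{cases}
\]
\end{proposition}

\begin{proof}
For the first statement, by Part~\ref{no key} of Lemma~\ref{selection} and Part~\ref{Frobenius} of Lemma~\ref{rules}, it suffices to show that $G_{n - e} = 0$ for every guard exponent $e$.

Let $e = 1 + q^{g + u}$ as in~\eqref{first guards}.
Note that $u \neq 2 a$.
If $u < 2 a$, then $u = a = 1$, and $n - e = q^{g + 1} (q n' - 1)$ is blocked.
Otherwise, let $k = u - 2 a$, so that $1 \leq k \leq s + 4$ and $n - e = q^{g + 2 a} (n' - q^k)$.
If $k < s$, then digit $k$ of $n' - q^k$ is $q - 1$, so $n - e$ is blocked.
If $k \geq s$, then $G_{n' - q^k} = 0$ by Part~\ref{wrong key} of Lemma~\ref{selection} with $\zeta = q^{k - s}$.

Let $e = 1 + q^{g + 2 a'} (1 + q^v)$ as in~\eqref{second guards}.
There are three cases, and in each of them $n - e$ is blocked.
\begin{itemize}
\item
If $a' = a$, then $n - e = q^{g + 2 a} (n' - 1 - q^v)$.
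Since $v < g$, the second factor is $q^v$ times an integer congruent to $-1$ modulo $q$.
\item
If $a = 0$ and $a' = 1$, then $n - e = q^g (n' - q^2 - q^{v + 2})$.
If $v \geq 1$, then the second factor is congruent to $1 - q^2$ modulo $q^3$, so its digit $2$ is $q - 1$.
If $v = 0$, then it is congruent to $1 - 2 q^2$ modulo $q^4$, so its digit $3$ is $q - 1$.
\item
If $a = 1$ and $a' = 0$, then $n - e = q^g (q^2 n' - 1 - q^v)$.
If $v \geq 1$, then digit $0$ of the second factor is $q - 1$.
If $v = 0$, then the second factor is congruent to $-2$ modulo $q^2$, so its digit $1$ is $q - 1$.
\end{itemize}

For the second statement, Part~\ref{right key} of Lemma~\ref{selection} expresses $G_{n - z(j)}$ as the sum of the coefficients with indices
\[
	q^{g + 2 a} n' - q^{g + 2 a'} z(j \cdot a'),
\]
over the letters $a'$ such that $j \cdot a'$ is defined.
The term $a' = a$, if present, is the term in the statement.
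Let $a' \neq a$.
If $j \cdot a' = f$, then the index is $q^g (n' - q^2)$ or $q^g (q^2 n' - 1)$, and both are blocked.
If $j \cdot a' = i \in J$, then the index is $q^{g + 2 a} (n' - Q q^{\pm 2} \kappa_i)$, and the coefficient is $0$ by Part~\ref{wrong key} of Lemma~\ref{selection}.
\end{proof}

\begin{corollary}\label{values}
Let $w \in \{0, 1\}^*$ and $j \in J \cup \{f\}$.
Then $G_{\nu(w)} = t^{\nu(w)}$.
The polynomial $G_{\nu(w) - z(j)}$ is equal to $1$ if $w \in L_j$ and is divisible by $t$ otherwise.
\end{corollary}

\begin{proof}
We use induction on the length of $w$.
For $w = \varepsilon$, we have $G_1 = t$ and $G_{1 - z(f)} = G_0 = 1$, and $1 - z(j) < 0$ for $j \in J$.
For $w = a w'$, apply Proposition~\ref{step} with $n' = \nu(w')$.
This gives the first statement, and it gives the second for $j \in J$.
For $j = f$, we have $w \notin L_f$ and $G_{\nu(w) - 1} = (G_{n'})^{q^{g + 2 a}} = t^{\nu(w) - 1}$.
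\end{proof}

\section{The zero set}\label{section: zero set}

In this section, we prove Theorem~\ref{universal}.
Corollary~\ref{values} determines the relevant coefficients at integers that encode a word.
The following converse shows that no other integer can imitate them.
This is where the guard terms are needed.

\begin{proposition}\label{converse}
Let $n \geq 1$ and $j \in J \cup \{f\}$.
If
\[
	n \equiv 1 \bmod Q^2, \qquad G_n = t^n, \qquad \text{and} \qquad G_{n - z(j)} = 1,
\]
then $n = \nu(w)$ for some $w \in L_j$.
\end{proposition}

\begin{proof}
We use induction on $n$.
If $n = 1$, then $G_{1 - z(j)} \neq 0$ forces $j = f$, and we take $w = \varepsilon$.

Let $n > 1$.
By Part~\ref{top coefficient} of Lemma~\ref{rules}, $n$ has small digits, and therefore so does $n - 1$.
By Part~\ref{no key} of Lemma~\ref{selection},
\[
	t \cdot t^{n - 1} = t G_{n - 1} + \sum t^w G_{n - e},
\]
where the sum is over the guard terms.
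The integers $n - 1$ and $n - e$ are divisible by $Q^2$, so $t^{n - 1}$, $G_{n - 1}$, and $G_{n - e}$ belong to $\F_p[t^{Q^2}]$.
The exponents $1, 2, \dots, 5 s + 4$ of $t$ are distinct modulo $Q^2$.
It follows that
\begin{equation}\label{split}
	G_{n - 1} = t^{n - 1}
	\qquad \text{and} \qquad
	G_{n - e} = 0 \text{ for every guard exponent $e$}.
\end{equation}
In particular $G_{n - 1} \neq 1$, so $j \neq f$.
By~\eqref{split} and Part~\ref{top coefficient} of Lemma~\ref{rules}, there is no guard exponent $e$ such that $n - e$ is a nonnegative integer with small digits.

We now locate the lowest nonzero digit of $n - 1$.
Digits $0, \dots, g - 1$ are $0$.
Subtracting $1$ from a nonzero digit preserves the property of having small digits, so the guards~\eqref{first guards} show that digit $g + u$ is $0$ whenever $1 \leq u \leq s + 4$ and $u \neq 2$.
Suppose that digits $g$ and $g + 2$ are also $0$, so that $q^{g + s + 5}$ divides $n - 1$.
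Whenever $j \cdot a$ is defined, the lowest nonzero digit of $q^{g + 2 a} z(j \cdot a)$ is equal to $1$, and its position is at most $g + s + 4$.
Therefore each index $n - 1 - q^{g + 2 a} z(j \cdot a)$ is blocked.
Part~\ref{right key} of Lemma~\ref{selection} then gives $G_{n - z(j)} = 0$, which is a contradiction.

Consequently $n = 1 + q^{g + 2 a} n'$, where $a \in \{0, 1\}$ and $n'$ is a positive integer that has small digits and is not divisible by $q$.
Then $n' - 1$ also has small digits.
If digit $v$ of $n' - 1$ were nonzero for some $v < g$, then for the guard exponent $e = 1 + q^{g + 2 a} (1 + q^v)$ the integer $n - e = q^{g + 2 a} (n' - 1 - q^v)$ would be nonnegative with small digits.
Hence $n' \equiv 1 \bmod Q^2$.

Proposition~\ref{step} now applies.
Since the Frobenius map is injective on $\F_p[t]$, it shows that $G_{n'} = t^{n'}$, that $j \cdot a$ is defined, and that $G_{n' - z(j \cdot a)} = 1$.
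By induction, $n' = \nu(w')$ for some $w' \in L_{j \cdot a}$.
Then $n = \nu(a w')$ and $a w' \in L_j$.
\end{proof}

It remains to combine the conditions in Proposition~\ref{converse} into the vanishing of a single coefficient.

\begin{restateuniversal}
Given a system with $N$ states and language $L$, one can compute, in time polynomial in $N$, a description of degree $\ell$ of a series $F \in \F_p[t]\series{x}$ such that $\zeros(F) = \nu(L)$.
This description has $\rho = 0$.
\end{restateuniversal}

\begin{proof}
Write $I = \{j_1, \dots, j_k\}$, and define series in $\F_p[t]\series{x}$ by
\[
	T_0 = \frac{1}{1 - x} - \frac{x}{1 - x^{Q^2}}, \qquad
	T_1 = G - \frac{1}{1 - t x}, \qquad
	T_{1 + i} = x^{z(j_i)} G - \frac{1}{1 - x}
\]
for $1 \leq i \leq k$.
The coefficient of $x^n$ vanishes in all of these series if and only if $n \equiv 1 \bmod Q^2$, $G_n = t^n$, and $G_{n - z(j)} = 1$ for all $j \in I$.
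By Corollary~\ref{values}, Proposition~\ref{converse}, and the injectivity of $\nu$, this holds if and only if $n \in \nu(L)$.

Let a bar denote the substitution $t \mapsto t^{k + 2}$, and let $F = \sum_{i = 0}^{k + 1} t^i \, \overline{T_i}$.
The exponents of $t$ in different summands lie in different residue classes modulo $k + 2$.
Therefore $\zeros(F) = \bigcap_i \zeros(T_i) = \nu(L)$.

We have $F = A + B \overline{G}$, where $B = t + \sum_{i = 1}^k t^{1 + i} x^{z(j_i)}$ and $A$ is a rational function whose denominator divides $C := (1 - x^{Q^2}) (1 - t^{k + 2} x)$.
Hence $F$ is a root of the polynomial
\[
	P = C^\ell \left(\overline{D} \, (y - A)^\ell - B^\ell\right),
\]
whose height is polynomial in $N$.
The series $\frac{\partial P}{\partial y}(t, x, F) = \ell \, C^\ell \, \overline{D} \, (B \overline{G})^{\ell - 1}$ has constant term $\ell \, t^{\ell - 1} \neq 0$, so $\rho = 0$.
Both $P$ and the constant term of $F$ can be computed from these formulas in polynomial time.
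\end{proof}

\begin{example}
For the system in Example~\ref{running example}, we obtain a quadratic series over $\F_3(t)$ whose zero set is
\[
	\left\{1 + 3^{16} + 3^{32} + \dots + 3^{16 m} + 3^{16 m + 18} : \text{$m \geq 0$ is even}\right\}.
\]
\end{example}

\section{Hardness and consequences}\label{section: hardness}

We reduce from the following problem.

\begin{theorem}[Kozen~\cite{Kozen}]\label{Kozen}
Given a list of deterministic finite automata over a common alphabet, it is \PSPACE-complete to decide whether some word is accepted by all of them.
\end{theorem}

Such a list can be converted to a system in polynomial time.
Take the disjoint union of the automata, and let $I$ be the set of their initial states.
Add a new letter that leads from each accepting state to $f$.
Then encode the letters by binary words of a common length, inserting intermediate states.
The language of the resulting system is in bijection with the set of words accepted by all the automata.

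\begin{restatemain}
Given a description of a series $F \in \F_p(t)\series{x}$, it is \PSPACE-complete to decide whether $\zeros(F)$ is nonempty, and it is \PSPACE-complete to decide whether $\zeros(F)$ is finite.
Both problems remain \PSPACE-complete for descriptions of degree $2$ if $p$ is odd, and for descriptions of degree $3$ if $p = 2$.
\end{restatemain}

\begin{proof}
Both problems are in \PSPACE\ by Corollary~\ref{membership}.
The first is \PSPACE-hard in degree $\ell$ by Theorems~\ref{Kozen} and \ref{universal}.
For the second, take a system with language $L$.
For each $j \in I$, add a state $j'$ with $j' \cdot 1 = j'$ and $j' \cdot 0 = j$, and use the states $j'$ as the initial states.
The new language is $1^* 0 L$, which is finite if and only if $L$ is empty.
Now apply Theorem~\ref{universal} and the fact that \PSPACE\ is closed under complement.
\end{proof}

Over a finite field, the splitting in~\eqref{split} is not available.
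We replace the guards with a second algebraic series, at the cost of a degree that is polynomial in $N$ rather than bounded.

\begin{proof}[Proof of Part~\ref{varying field} of Theorem~\ref{finite fields}]
The problem is in \PSPACE\ by Corollary~\ref{membership}.
For hardness, take a system with $I = \{j_1, \dots, j_k\}$ and language $L$.
Let $\widehat{D}$ and $\widehat{G}$ be obtained from $D$ and $G$ by setting $t = 0$.
By Corollary~\ref{values}, the coefficient of $x^{\nu(w)}$ in $x^{z(j)} \widehat{G}$ is $1$ if $w \in L_j$ and is $0$ otherwise.
Let $H = \sum_{w \in \{0, 1\}^*} x^{\nu(w)} \in \F_p\series{x}$.

Since $p$ is fixed, an irreducible polynomial of degree $k + 1$ over $\F_p$ can be found in deterministic polynomial time~\cite{Shoup}.
Let $\theta$ be a root, let $\F = \F_p(\theta)$, and let
\[
	F = \left(H - \frac{1}{1 - x}\right) + \sum_{i = 1}^k \theta^i \left(x^{z(j_i)} \widehat{G} - \frac{1}{1 - x}\right) \in \F\series{x}.
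\]
Since $1, \theta, \dots, \theta^k$ are linearly independent over $\F_p$, we have $\zeros(F) = \nu(L)$.

It remains to produce a description.
Write $F = H + A + B \widehat{G}$, where $A$ is a constant multiple of $\frac{1}{1 - x}$ and $B = \sum_i \theta^i x^{z(j_i)} \neq 0$.
Let $\Phi$ be the additive polynomial
\[
	\Phi(y) = y - x y^{q^g} - x y^{q^{g + 2}}.
\]
The recursive definition of $\nu$ gives $\Phi(H) = x$.
Since $\widehat{G}^\ell = 1 / \widehat{D}$ and $\ell$ divides $q - 1$, we have $\Phi(B \widehat{G}) = R \, \widehat{G}$, where
\[
	R = B - x B^{q^g} \widehat{D}^{-(q^g - 1)/\ell} - x B^{q^{g + 2}} \widehat{D}^{-(q^{g + 2} - 1)/\ell} \in \F(x).
\]
Therefore $F$ is a root of $\widehat{D} \, (\Phi(y - A) - x)^\ell - R^\ell$.
We clear denominators by multiplying by $((1 - x) \widehat{D})^{\ell q^{g + 2}}$.
The resulting polynomial $P$ has degree and height polynomial in $N$, since $q^{g + 2}$ is polynomial in $N$.
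Up to a unit in $\F\series{x}$, the series $\frac{\partial P}{\partial y}(x, F)$ is $\Phi(B \widehat{G})^{\ell - 1}$.
The map $\Phi$ preserves the order of a power series, so this is nonzero and $\rho \leq (\ell - 1) \deg B$.
Hence $P$ and the first $2 \rho + 1$ coefficients of $F$ can be computed in polynomial time.
\end{proof}

By Corollary~\ref{membership}, the size of a finite zero set is at most doubly exponential in a power of the degree and height.
This growth occurs, even in degree $\ell$.

\begin{corollary}\label{many zeros}
There exists $c > 0$ such that, for all sufficiently large $h$, some series in $\F_p(t)\series{x}$ has a description of degree $\ell$ and height at most $h$ and has a finite zero set with at least $2^{2^{h^c}}$ elements.
\end{corollary}

\begin{proof}
Let $k \geq 1$.
Consider words $B_0 \sigma_0 B_1 \sigma_1 \cdots B_m \sigma_m$, where each $B_i$ is a block of $k$ bits, least significant first, and each $\sigma_i$ is one of two separators.
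For each $0 \leq i < k$, an automaton with $O(k)$ states can check that the word has this form, that bit $i$ of $B_0$ is $0$, and that bit $i$ changes from one block to the next exactly when all lower bits of the earlier block are $1$.
One more automaton with $O(k)$ states checks that the last block is $1^k$ and that no other block is.
A word is accepted by all $k + 1$ automata if and only if its blocks are the representations of $0, 1, \dots, 2^k - 1$ in order.
The separators are arbitrary, so there are exactly $2^{2^k}$ such words.
The corresponding system has $O(k^2)$ states, so Theorem~\ref{universal} produces a description whose height is polynomial in $k$.
\end{proof}

The theorem of Adamczewski and Bell also applies to series in several variables.
In two variables, rational series are already hard.

\begin{corollary}\label{two variables}
Given $S, R \in \F_p[t, x, y]$ such that $R(t, 0, 0) \neq 0$, it is \PSPACE-complete to decide whether some coefficient of $S / R \in \F_p(t)\series{x, y}$ is $0$.
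\end{corollary}

\begin{proof}
Decompose $S R^{p - 1}$ as in Equation~\eqref{decomposition}.
Then
\[
	[x^{p m + r} y^{p n + j}] \frac{S}{R} = \sum_{u = 0}^{p - 1} t^u \left([x^m y^n] \frac{S_{u, r, j}}{R}\right)^p,
\]
so the argument of Section~\ref{section: upper bounds}, with pairs of digits as input, shows that the problem is in \PSPACE.

For hardness, we use a theorem of Furstenberg~\cite{Furstenberg}, which holds over every field.
It states that if $P(0, 0) = 0$ and $\frac{\partial P}{\partial y}(0, 0) \neq 0$, then the power series root of $P(x, y)$ with constant term $0$ is the diagonal of
\[
	\frac{y \frac{\partial P}{\partial y}(x y, y)}{P(x y, y) / y}.
\]
Let $F = \sum_{n \geq 0} a(n) x^n$ be the series in Theorem~\ref{universal}.
Since $\rho = 0$, Furstenberg's theorem applies to $F - a(0)$.
We obtain, in polynomial time, a rational series $W \in \F_p(t)\series{x, y}$ such that $[x^n y^n] W = a(n)$ for all $n$.
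The coefficient of $x^m y^n$ in
\[
	W|_{t \to t^2} + t \left(\frac{1}{(1 - x) (1 - y)} - \frac{1}{1 - x y}\right)
\]
is $0$ if and only if $m = n$ and $a(n) = 0$.
\end{proof}

\section{Two questions about small degrees}\label{section: questions}

In characteristic $2$, we used a cube root because $D^{-1/2}$ is not a power series.
Separable quadratic extensions in characteristic $2$ are generated by roots of Artin--Schreier equations.
These roots are infinite sums rather than infinite products, and we do not have an analogue of Lemma~\ref{rules} for them.

\begin{question}
Is the Skolem problem for quadratic series over $\F_2(t)$ \PSPACE-hard?
\end{question}

In the proof of Theorem~\ref{finite fields}, the simulation itself takes place in degree $\ell$.
The degree grows only because of the series $H$ that checks the spacing of the digits.

\begin{question}
Does Part~\ref{varying field} of Theorem~\ref{finite fields} hold for descriptions of degree $2$?
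\end{question}

\end{document}
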